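\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\la{\lambda}
\def\Ga{\Gamma}
\def\qed{{\hfill $\square$ \bigskip}}

\begin{document}

\title{On the open cases of the Cheeger conjecture for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen, Markowsky and Qiao conjectured that the Cheeger constant of a distance-regular graph is at most the smallest positive eigenvalue $\la_1$ of its Laplacian. For valency $k\ge 3$ we prove this, without exceptions, when the second largest eigenvalue is at most $k/\sqrt2$, when the diameter is at most 3, when $k\le 4$, and for the graphs of all known finite generalized polygons. This settles each of the specific cases that they left open, including the two graphs they named as possible counterexamples. One of these turns out to have Cheeger constant exactly $25/188>0.966\,\la_1$, so the conjectured bound is within 4\% of the best possible. The general conjecture remains open.
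\end{abstract}

\section{Introduction}

Let $G$ be a connected $k$-regular graph on $v$ vertices, and let $E[S,S^c]$ be the number of edges leaving a set $S$ of vertices. The {\it Cheeger constant} of $G$ is
\begin{equation}
h_G=\min\Big\{\frac{E[S,S^c]}{k|S|}\ :\ 0<|S|\le \frac v2\Big\}.
\end{equation}
If $\theta_1$ is the second largest eigenvalue of $G$, then the smallest positive eigenvalue of the normalized Laplacian is $\la_1=1-\theta_1/k$. Cheeger's inequality places $h_G$ between $\la_1/2$ and $\sqrt{\la_1(2-\la_1)}$; see \cite{chung}. Koolen, Markowsky and Qiao \cite{QKM} proposed that distance-regularity makes the lower bound correct up to a factor of 2.

\medskip
{\bf Conjecture.} {\it If $G$ is distance-regular with valency $k\ge3$, then $h_G\le\la_1$.}
\medskip

The restriction on $k$ is not stated in \cite{QKM}, but it is needed, since the $n$-gon has $h_G>\la_1$ for $n\ge9$.

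In \cite{QKM} the conjecture is verified for strongly regular graphs, for most of the known families of unbounded diameter, for some classes of diameter 3, and for all but two intersection arrays with $k\le4$. The cases left open there are the doubled Grassmann graphs with $q=2,3$, the incidence graphs of $GQ(q,q)$ with $q=4,5$ and of $GH(q,q)$ with $q=3,4,5,7,8,9$, the Shilla graphs, and the flag graph of $GH(2,2)$. This flag graph and the incidence graph of $GH(3,3)$ are singled out as graphs for which the conjecture might fail. All of these cases are contained in the following theorem.

\begin{theorem}\label{main}
A distance-regular graph $G$ with valency $k\ge3$ satisfies $h_G\le\la_1$ under any one of the following hypotheses.
\begin{itemize}
\item[(i)] $\theta_1\le k/\sqrt2$.
\item[(ii)] $G$ contains an induced $K_{2,3}$.
\item[(iii)] $G$ has diameter at most 3.
\item[(iv)] $G$ is the collinearity, incidence or flag graph of a finite generalized polygon. For the flag graph of a hexagon of order $(3,3)$ or $(4,4)$, we assume that the hexagon is the split Cayley hexagon or its dual.
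\item[(v)] $k\le4$.
\end{itemize}
\end{theorem}

No other hexagons of order $(3,3)$ or $(4,4)$ are known. Our second result shows that the conjecture leaves very little room.

\begin{theorem}\label{sharp}
The flag graph of $GH(2,2)$ has $h_G=25/188$ and $\la_1=(3-\sqrt6)/4$. Thus $0.966\,\la_1<h_G<\la_1$.
\end{theorem}

We do not prove the conjecture in full. What remains are graphs with $k\ge5$, diameter at least 4 and $\theta_1>k/\sqrt2$; see the remark at the end of Section \ref{smallval}.

Part (i) rests on cutting an eigenspace representation with a random hyperplane. This idea is due to Goemans and Williamson \cite{GW}. It was applied to association schemes in \cite{GR}, and to bisections of graphs of large girth in \cite{Lyons}. The point here is to bound the imbalance of the cut well enough that no graph escapes. The flag graphs of the smallest hexagons are out of reach of this method, and for them we use exceptional subgeometries described in \cite{Abr,Bro,CT,DV}. Spectral lower bounds that exploit the level structure around a cut, in the spirit of our proof of Theorem \ref{sharp}, appear in \cite{BEM}. For related work on distance-regular graphs with $\theta_1$ close to $k$, see Kivva \cite{Kiv1,Kiv2}.

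Section \ref{drgprop} fixes notation. Section \ref{gap} treats parts (i) and (ii), Section \ref{diam3} diameter 3, Section \ref{poly} generalized polygons, and Section \ref{smallval} small valency together with Theorem \ref{sharp}.

\section{Distance-regular graphs}\label{drgprop}

We use the notation of \cite{BCN}. Throughout, $G$ is distance-regular with $v$ vertices, diameter $D$, valency $k\ge3$ and intersection numbers $a_i,b_i,c_i$. The set of vertices at distance $i$ from $x$ is $\Ga_i(x)$, and its size is $k_i$. We write $\theta=\theta_1$ and $\rho=\theta/k=1-\la_1$, and we let $m$ be the multiplicity of $\theta$. Following \cite{QKM}, we call $G$ {\it OK} if $h_G\le\la_1$.

Let $u_0=1,u_1=\rho,\dots,u_D$ be the standard sequence of $\theta$. There are unit vectors $\hat x\in\mathbb R^m$, one for each vertex, with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$, and
\begin{equation}\label{sums}
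\sum_i k_iu_i=0,\qquad \sum_i k_iu_i^2=\frac vm
\end{equation}
(see \cite[Sections 4.1 and 4.4]{BCN}). The differences $w_i=u_i-u_{i+1}$ are positive, by the Perron--Frobenius theorem; a proof is given in \cite[Section 2]{HHL}. In terms of them the defining recurrence reads
\begin{equation}\label{rec}
b_iw_i=c_iw_{i-1}+k\la_1u_i\qquad(0\le i\le D),
\end{equation}
where the terms containing $c_0$ and $b_D$ are zero. In particular,
\begin{equation}\label{w1}
w_0=\la_1,\qquad w_1=\frac{\theta+1}{b_1}\,\la_1 .
\end{equation}

The {\it flag graph} of a generalized polygon of order $(q,q)$ is the line graph of its incidence graph. It has valency $2q$. Its second largest eigenvalue is $q-1+\sqrt{jq}$, with $j=1,2,3$ for planes, quadrangles and hexagons respectively.

\begin{lemma}\label{tri}
Suppose $D\ge3$ and $\rho>2/3$. Then one of the following holds.
\begin{itemize}
\item[(a)] $c_2\ge2$ and $\theta\le b_1-1$.
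\item[(b)] $c_2=1$, and $k/(a_1+1)$ is an integer which is at least 3.
\item[(c)] $G$ is the flag graph of a generalized quadrangle or hexagon of order $(q,q)$.
\end{itemize}
Moreover $m\ge3$, and $m\ge k$ if $c_2=1$ or $a_1=0$.
\end{lemma}

{\bf Proof:} By a result of Terwilliger, the icosahedron is the only graph with $D\ge3$, $c_2\ge2$ and $\theta>b_1-1$ (see \cite[Thm.~4.4.3]{BCN} and \cite[Section 1.1]{Kiv2}). It has $\rho<2/3$, so $c_2\ge 2$ gives (a).

If $c_2=1$, each local graph is a disjoint union of $k/(a_1+1)\ge2$ cliques. If there are just two, then $G$ is a line graph. By \cite[Thms.~4.2.16 and 6.5.1]{BCN} it is then the line graph of a Moore graph of diameter 2, or the flag graph of a projective plane, a quadrangle or a hexagon. The first two types have $\rho\le5/8$, which leaves (c).

The neighbours $y$ of a vertex $x$ give $k\ge3$ distinct unit vectors with $\langle\hat x,\hat y\rangle=\rho$, so $m\ge3$. Their Gram matrix is $(1-u_2)I+(u_1-u_2)B+u_2J$, where $B$ is the adjacency matrix of the local graph. If $c_2=1$ or $a_1=0$, the eigenvalues of $B$ are at least $-1$. The Gram matrix then has eigenvalues at least $1-u_1>0$ on vectors orthogonal to the all-one vector. It is also positive on the all-one vector, because $\sum_y\hat y=\theta\hat x\ne0$. So it has rank $k$. \qed

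\section{Graphs with $\theta_1\le k/\sqrt2$}\label{gap}

The imbalance of a random hyperplane cut is measured by
\[
\eta=\frac{2}{\pi v}\sum_{i=0}^D k_i\arcsin u_i .
\]

\begin{lemma}\label{round}
We have $\eta\ge0$ and
\begin{equation}\label{cut}
(1-\sqrt\eta\,)\,h_G\le\frac{\arccos\rho}{\pi}.
\end{equation}
Furthermore $\eta\le(1-2/\pi)/m$, and if $\rho\le1/\sqrt2$ then $\eta\le0.01344+0.2986/v$.
\end{lemma}

{\bf Proof:} Let $g$ be a standard Gaussian vector in $\mathbb R^m$. Let $\varepsilon_x$ be the sign of $\langle g,\hat x\rangle$, and put $S=\{x:\varepsilon_x=1\}$ and $Z=\frac1v\sum_x\varepsilon_x$. Two vertices at distance $i$ are separated with probability $\frac1\pi\arccos u_i$. Hence $E[S,S^c]$ has mean $\frac{vk}{2\pi}\arccos\rho$, and $Z^2$ has mean $\eta$. For every $g$,
\[
E[S,S^c]\ge h_G\,k\min(|S|,|S^c|)=h_G\,\frac{vk}{2}(1-|Z|).
\]
Taking means gives (\ref{cut}), since the mean of $|Z|$ is at most $\sqrt\eta$.

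The first bound on $\eta$ follows from (\ref{sums}) and the inequality $\arcsin t\le t+(\frac\pi2-1)t^2$ on $[-1,1]$.

For the second, consider $\arcsin t-1.081t$ on $[-1,1/\sqrt2]$. Its maximum is attained at $t=-\sqrt{1-1.081^{-2}}$ or at $t=1/\sqrt2$, where the values are $0.02098\ldots$ and $0.02101\ldots$. So $\arcsin u_i\le1.081u_i+0.0211$ for all $i\ge1$. For $i=0$ this inequality fails by less than $0.469$. By (\ref{sums}), $\sum k_i\arcsin u_i\le0.0211v+0.469$, and we multiply by $2/(\pi v)$. \qed

Put
\[
\sigma(\rho)=1-\frac{\arccos\rho}{\pi(1-\rho)}.
\]
By (\ref{cut}), $G$ is OK whenever $\sqrt\eta\le\sigma(\rho)$. The function $\sigma$ decreases on $[0,1)$, because $\phi/(1-\cos\phi)$ decreases on $(0,\pi/2]$. We have
\[
\sigma(2/3)>0.1968,\qquad \sigma(1/\sqrt2)>0.1464,\qquad \sigma(3/4)>0.0797 .
\]
Comparing these values with the bounds in Lemma \ref{round} gives the following. (Recall that $\rho>0$ when $D\ge3$.)

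\begin{lemma}\label{three}
A graph with $D\ge3$ is OK in each of these cases: $\rho\le2/3$ and $v\ge12$; $\rho\le1/\sqrt2$ and $v\ge38$; $\rho\le3/4$ and $m\ge58$.
\end{lemma}

The next lemma shows that small graphs cause no trouble.

\begin{lemma}\label{size}
If $k\ge5$, $D\ge3$ and $\rho>2/3$, then $v\ge38$.
\end{lemma}

{\bf Proof:} Let $P=1+ku_1+k_2u_2$. The first identity in (\ref{sums}) gives $\sum k_i|u_i|\ge2P$. The second, with Cauchy--Schwarz, gives $\sum k_i|u_i|\le v/\sqrt m$. Hence $v\ge2P\sqrt m$. We now go through the cases of Lemma \ref{tri}.

In case (a), (\ref{w1}) gives $u_2\ge2\rho-1>1/3$. Since $k_2\ge k$, we get $P>k+1$. Also $a_1+2\le k-\theta<k/3$, so $k\ge7$, and $a_1=0$ if $k\le9$. Thus $v>16\sqrt7$ if $k\le9$, and $v>22\sqrt3$ if $k\ge10$. Both numbers exceed 38.

In case (b), $k_2u_2=\theta^2-a_1\theta-k$, so $P=1+\theta(\theta+1-a_1)-k$. If $k=5$ then $a_1=0$ and $P>10$. If $k\ge6$ then $a_1\le k/3-1$, and $P>1+k/3+2k^2/9\ge11$. As $m\ge5$, we obtain $v>44$.

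In case (c) we have $q\ge3$, so $v\ge160$. \qed

\begin{proposition}\label{root2}
If $\theta_1\le k/\sqrt2$, then $G$ is OK.
\end{proposition}

{\bf Proof:} Complete graphs have $h_G\le1<\la_1$, and strongly regular graphs are OK by \cite{QKM}. Graphs with $k\le4$ are OK by Proposition \ref{val4} below, whose proof does not use the present proposition. Otherwise $k\ge5$ and $D\ge3$, so $v\ge2k+2\ge12$, and Lemmas \ref{three} and \ref{size} apply. \qed

{\bf Remark:} The doubled Grassmann graph $dJ_q(2t+1,t)$ has $\rho=\sqrt q\,(q^t-1)/(q^{t+1}-1)<1/\sqrt q$. It is therefore OK for every $q$.

\begin{proposition}
If $G$ contains an induced $K_{2,3}$, then $\theta_1\le k/\sqrt2$, and so $G$ is OK.
\end{proposition}

{\bf Proof:} We may assume $\rho>0$. Add up the vectors $\hat x$ in each part of the $K_{2,3}$. The two sums have squared lengths $2+2u_2$ and $3+6u_2$, and inner product $6\rho$. So $1+2u_2\ge0$ and $6\rho^2\le(1+u_2)(1+2u_2)$. By (\ref{w1}) we have $w_1\ge\rho\la_1$, that is, $u_2\le\rho^2$. Hence $6\rho^2\le(1+\rho^2)(1+2\rho^2)$, which says $(1-\rho^2)(1-2\rho^2)\ge0$. \qed

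\section{Distance-regular graphs with diameter 3}\label{diam3}

\begin{proposition}\label{d3}
Every distance-regular graph with $D\le3$ and $k\ge3$ is OK. In particular, all Shilla graphs are OK.
\end{proposition}

{\bf Proof:} By \cite{QKM} and Propositions \ref{root2} and \ref{val4}, we may assume $D=3$, $k\ge5$ and $\rho>1/\sqrt2$. Put $z=k\la_1/b_1$. We first show that
\begin{equation}\label{omega}
u_2>0\qquad\mbox{and}\qquad \frac{w_1}{u_2}\le1+z .
\end{equation}
Since $u_2=u_1-w_1$, it suffices to prove $w_1/u_1\le(1+z)/(2+z)$. Case (c) of Lemma \ref{tri} does not occur for $D=3$. In case (a), $w_1\le\la_1<u_1/2$, which is enough. In case (b), $b_1\ge2k/3$, so $z<0.44$. Moreover $\theta>7/2$, so (\ref{w1}) gives $w_1/u_1=z(\theta+1)/\theta<9z/7$. The inequality $9z/7\le(1+z)/(2+z)$ is equivalent to $9z^2+11z\le7$, which holds for $0<z<0.44$. This proves (\ref{omega}).

Write $\ell=k\la_1$. For $i=3$, equation (\ref{rec}) becomes $w_2(\ell-c_3)=\ell u_2$, so $c_3<\ell$. If $k_3\le v/2$, we use the set $\Ga_3(x)$, as is done for Shilla graphs in \cite{QKM}, and obtain $h_G\le c_3/k<\la_1$.

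Suppose then that $k_3>v/2$, and put $y=c_2/\ell\in(0,1)$. Equation (\ref{rec}) for $i=2$, together with $c_3\ge c_2$ and (\ref{omega}), gives
\[
b_2=(\ell-c_3)\Big(1+\frac{yw_1}{u_2}\Big)\le\ell(1-y)\big(1+y(1+z)\big)\le\ell(1+yz)=\ell\Big(1+\frac{k}{k_2}\Big).
\]
The ball of radius 2 has fewer than $v/2$ vertices, so
\[
h_G\le\frac{k_2b_2}{k(1+k+k_2)}<\frac{\ell}{k}=\la_1 .
\]
\qed

\section{Generalized polygons}\label{poly}

All the graphs in Theorem \ref{main}(iv) of diameter greater than 3 are collinearity graphs of generalized $2D$-gons of order $(s,t)$. By the Feit--Higman theorem, either $D=4$, or $D=6$ and $\min(s,t)=1$. We take the eigenvalues and multiplicities from \cite[Section 6.5]{BCN}.

\subsection{Collinearity and incidence graphs}

If $s,t\ge2$ and $D=4$, then
\[
\theta=s-1+\sqrt{2st}\le2s-1+t/2\le\tfrac23s(t+1),
\]
so Proposition \ref{root2} applies.

If $s=1$, then $G$ is the incidence graph of a $GQ(q,q)$ or a $GH(q,q)$. For quadrangles, $\rho=\sqrt{2q}/(q+1)\le2/3$. For hexagons, $\rho=\sqrt{3q}/(q+1)$, which is less than $0.7$ when $q\ge4$. The hexagons with $q=2,3$ give $k\le4$ and are treated in Section \ref{smallval}. This leaves the case $t=1$.

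\subsection{Flag graphs}

Let $G$ be the flag graph of a polygon of order $(q,q)$, with incidence graph $T$ and collinearity graph $C$. A set $S$ of vertices of $G$ is a set of edges of $T$. If $d_x$ is the number of edges of $S$ at the vertex $x$ of $T$, then
\begin{equation}\label{cost}
E[S,S^c]=\sum_{x}d_x(q+1-d_x).
\end{equation}
Take for $S$ all flags whose point lies in a given set $Y$. Then $|S|=(q+1)|Y|$, and $E[S,S^c]$ is the number of edges of $C$ leaving $Y$. Since $C$ has valency $q(q+1)$, we obtain
\begin{equation}\label{half}
h_G\le\tfrac12h_C .
\end{equation}

\begin{proposition}
The flag graph of any $GQ(q,q)$ with $q\ge3$, and of any $GH(q,q)$ with $q\ge5$, is OK.
\end{proposition}

{\bf Proof:} For quadrangles, $2\la_1=1+1/q-\sqrt{2/q}$. This increases with $q$ and exceeds $0.516$ at $q=3$. The graph $C$ has $n=40$ or $n\ge85$ vertices. A random set of $\lfloor n/2\rfloor$ vertices shows that $h_C\le\lceil n/2\rceil/(n-1)\le20/39<0.513$. Now use (\ref{half}).

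For hexagons, $2\la_1=1+1/q-\sqrt{3/q}$. This exceeds $0.425$ for $q=5$, exceeds $0.459$ for $q=6,7$, and exceeds $0.512$ for $q\ge8$. The second largest eigenvalue of $C$ is $2q-1$, with multiplicity $q(q+1)^2(q^2+q+1)/6\ge930$. Lemma \ref{round}, applied to $C$, gives $\sqrt\eta<0.02$, and so
\[
h_C\le\frac{1}{0.98\,\pi}\arccos\frac{2q-1}{q(q+1)} .
\]
In the three ranges of $q$, the right side is less than $0.412$, $0.435$ and $0.511$ respectively. Again (\ref{half}) finishes the proof. \qed

The case $q=2$ has valency 4 and belongs to Section \ref{smallval}. For the two remaining hexagons we construct a set $S$ directly.

\begin{proposition}
The flag graph of the split Cayley hexagon of order 3 is OK.
\end{proposition}

{\bf Proof:} Here $k=6$, $\la_1=1/6$ and $v=1456$, so we need a set $S$ with $E[S,S^c]\le|S|\le728$.

Fix an edge $e$ of $T$. The vertices within distance 4 of $e$ induce a tree with 241 edges and 162 leaves. The other 486 vertices induce a cubic graph $H$, the geometry opposite $e$. Each vertex of $H$ is adjacent to one leaf, and each leaf to three vertices of $H$.

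For this hexagon $H$ has three components $H_1,H_2,H_3$, each with 162 vertices \cite{Abr,Bro}. (They correspond to the cosets of the subgroup generated by the two simple root groups, which has index 3 in a Sylow 3-subgroup of $G_2(3)$.)

Let $S$ consist of the edges of the tree and the 405 edges meeting $H_3$, so that $|S|=646$. Only the leaves contribute to (\ref{cost}). A leaf with $j$ neighbours in $H_1\cup H_2$ contributes $j(4-j)$, and the average value of $j$ is 2. If some leaf has $j\ne2$, then at least two do, and $E[S,S^c]\le646$ as required.

Otherwise $E[S,S^c]=648$. Choose a vertex $x$ of $H_1$, with neighbours $x_1,x_2,x_3$ in $H_1$. These four vertices are adjacent to four distinct leaves. Add to $S$ the three edges $xx_i$ and the eight edges from these leaves to $H_1\cup H_2$. The four leaves and $x$ now contribute 0, each $x_i$ contributes 4, and four further vertices of $H$ contribute 3 each. So $E[S,S^c]=648-16+12+12=656$, while $|S|=657$. \qed

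\begin{proposition}
The flag graph of the split Cayley hexagon of order 4 is OK.
\end{proposition}

{\bf Proof:} Here $k=8$ and $\la_1=(5-\sqrt{12})/8$, and there are 1365 points and 1365 lines. Let $S$ be the set of flags on a set $L$ of lines, and let $d_p$ be the number of lines of $L$ through the point $p$. Then $|S|=5|L|$ and $E[S,S^c]=\sum_pd_p(5-d_p)$. Since $40\la_1>7.679$, it suffices to find $L$ with $|L|\le682$ and $E[S,S^c]\le7.679\,|L|$.

The dual hexagon, which has the same flag graph, contains the Hall--Janko near octagon as a subgeometry \cite{DV}. This gives a set $L$ of 525 lines and a set of 315 points with $d_p=5$. The values $d_p$ at the other 1050 points add up to 1050. As the second largest eigenvalue of $T$ is $\sqrt{12}$,
\[
\sum_pd_p^2\le25\cdot\frac{525^2}{1365}+12\cdot525\Big(1-\frac{525}{1365}\Big)=8925=315\cdot25+1050 .
\]
Hence $d_p=1$ at each of these 1050 points, and $E[S,S^c]=4200$.

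We now enlarge $L$ in steps. A step chooses a point $p$ and adds the $j=5-d_p$ missing lines through it. The term at $p$ drops by $j(5-j)$. Each of the other $4j$ points on these lines already lies on a line of $L$, so its term rises by at most 2. Thus $E[S,S^c]$ rises by at most $j(3+j)$.

The first step has $j=4$. As long as fewer than 196 lines have been added, some point has $2\le d_p\le4$. Indeed, otherwise every point on an added line would lie on four added lines, and the girth of $T$ would force at least $1+15+180$ added lines. So all later steps can be made with $j\le3$, at a cost of at most 6 per line.

We stop as soon as $|L|\ge630$. Then $|L|\le632$ and
\[
E[S,S^c]\le4228+6(|L|-529)=6|L|+1054<7.679\,|L| .
\]
\qed

\section{Graphs with small valency}\label{smallval}

\begin{proposition}\label{val4}
Every distance-regular graph of valency 3 or 4 is OK.
\end{proposition}

{\bf Proof:} Complete graphs are OK. By \cite{QKM}, the only other graphs to consider are the incidence graphs of hexagons $GH(3,3)$ and the flag graph of $GH(2,2)$. The former have $\rho=3/4$ and $m=104$, so Lemma \ref{three} applies. The latter is covered by Theorem \ref{sharp}. \qed

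It remains to prove Theorem \ref{sharp}. The flag graph of $GH(2,2)$ is the line graph of Tutte's 12-cage $T$. This cubic graph has 126 vertices, 189 edges, girth 12, and eigenvalues $\pm3,\pm\sqrt6,\pm\sqrt2,0$. Given a set $S$ of edges of $T$, call a vertex {\it mixed} if it meets both $S$ and $S^c$. If there are $s$ mixed vertices, then $E[S,S^c]=2s$ by (\ref{cost}).

\begin{lemma}\label{upper}
Some set of 94 edges of $T$ has at most 25 mixed vertices.
\end{lemma}

{\bf Proof:} Fix a vertex $x$ of $T$ and write $\Ga_i=\Ga_i(x)$. Each of the 48 vertices of $\Ga_5$ has two neighbours among the 32 vertices of $\Ga_6$. We may therefore regard $\Ga_5$ as the edge set of a cubic graph $H$ on $\Ga_6$, of girth at least 6.

For $x$ in one of the two colour classes of $T$, the graph $H$ is disconnected \cite{CT,Bro}. Choose such an $x$. A cubic graph of girth at least 6 has at least 14 vertices, so $H$ has exactly two components, each with at most 18 vertices.

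Each of the 24 vertices of $\Ga_4$ has two neighbours $e,e'\in\Ga_5$, and we claim that they lie in different components. As $T$ has girth 12, the ends of $e$ are at distance at least 4 in $H$ from the ends of $e'$. So the 14 vertices within distance 2 of $e$ are distinct from the 6 vertices within distance 1 of $e'$. These 20 vertices do not fit into one component, which proves the claim. Consequently each component has 24 edges and 16 vertices.

Choose a neighbour $y$ of $x$. Let $X$ consist of the 40 vertices of $T$ that make up one component, together with the 15 vertices of $\Ga_1\cup\dots\cup\Ga_4$ that are closer to $y$ than to $x$. The edges leaving $X$ are
\begin{itemize}
\item the edge $xy$;
\item 8 edges from $X\cap\Ga_4$ to the other component;
\item 16 edges from the chosen component to $\Ga_4\setminus X$.
\end{itemize}
So 25 edges leave $X$, and $(3\cdot55-25)/2=70$ edges lie inside it. Let $S$ consist of these 70 edges and any 24 of the 25 leaving edges. A mixed vertex is either the outer end of one of these 24 edges or the inner end of the remaining one. \qed

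\begin{lemma}\label{lower}
If $X$ is a set of $n$ vertices of $T$ and $c$ edges leave $X$, then
\[
c\ge0.786\,\frac{n(126-n)}{126}.
\]
\end{lemma}

{\bf Proof:} Let $f$ be the characteristic vector of $X$, and let $A$ be the adjacency matrix of $T$. The distance-3 matrix is $A^3-5A$, with row sums 12. So $f^{\top}(12I-A^3+5A)f$ counts the pairs at distance 3 with exactly one member in $X$. The path joining such a pair uses an edge leaving $X$, and every edge lies on 12 paths of length 3. The count is therefore at most $12c$. Also $f^{\top}(3I-A)f=c$. Adding twice the first relation to the second gives
\[
25c\ge f^{\top}(27I+9A-2A^3)f .
\]
The polynomial $27+9t-2t^3$ vanishes at $t=3$. Its least value at the other eigenvalues is $27-3\sqrt6>19.65$. The component of $f$ orthogonal to the all-one vector has squared length $n(126-n)/126$, and the lemma follows. \qed

{\bf Proof of Theorem \ref{sharp}:} Lemma \ref{upper} gives $h_G\le50/(4\cdot94)=25/188$.

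For the reverse inequality, let $0<|S|\le94$, with $s$ mixed vertices. We must show that $s/(2|S|)\ge25/188$. This is clear if $s\ge25$, so assume $s\le24$.

Let $X$ be the set of vertices of $T$ that meet at least two edges of $S$. Every edge leaving $X$ is the minority edge at one of its ends, so $c\le s$. Counting incidences gives
\[
2|S|\le3|X|+s\qquad\mbox{and}\qquad 2|S|\le2|S^c|\le3(126-|X|)+s .
\]
Thus $2|S|\le3n+s$, where $n=\min(|X|,126-|X|)$.

If $n\ge53$, Lemma \ref{lower} gives $c>24$, which is impossible. So $n\le52$, and the same lemma gives $s\ge c\ge0.4616\,n$. Hence $2|S|\le7.5s$, and $s/(2|S|)\ge2/15>25/188$.

Finally, $\theta_1=1+\sqrt6$ and $k=4$, so $\la_1=(3-\sqrt6)/4=0.13762\ldots$, while $25/188=0.13297\ldots$. \qed

This also completes the proof of Theorem \ref{main}.

\medskip
{\bf Remark:} Among the graphs listed in \cite{BCN,DKT}, we are aware of only the following that are covered neither by Theorem \ref{main} nor by the infinite families treated in \cite{QKM}. Both cases are OK.
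\begin{itemize}
\item The Ivanov--Ivanov--Faradjev graph has $\rho=5/7$ and $m=42$. Lemma \ref{round} gives $\sqrt\eta<0.1<\sigma(5/7)$.
\item The folded Johnson graph on the bisections of a $2e$-set, $e\ge4$, has $k-\theta_1=4e-2$. The bisections that keep two given elements together form less than half of the vertex set, and each has $2e$ neighbours outside this set.
\end{itemize}
Hyperplane cuts alone cannot finish the problem, since $\sigma(\rho)<0$ for $\rho\ge0.79$. A full proof would also have to deal with the flag graphs of any further hexagons of order $(3,3)$ or $(4,4)$.

\end{document}
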